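\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\title[Maximal truncations of strongly singular integrals]
{The exact $L^p$ range for maximal truncations of strongly singular and oscillating convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider convolution on $\Rn$ with $\Omega(y/|y|)|y|^{ab-n}e^{i|y|^b}$ on the region $|y|^b>1$, where $b\neq0,1$ and $\Omega$ is smooth and nonzero. For $1<p<\infty$ we prove that the maximal operator of the sharp truncations is bounded on $L^p$ if, and only if, $a\le\min\{1,n/p,n/p'\}$ and $(a,p')\neq(1,n)$. At the excluded point we obtain the optimal Lorentz space estimate for $n\geq3$. We also determine when the principal value of a strongly singular integral exists almost everywhere for every function in $L^p$.
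\end{abstract}

\maketitle

\section{Introduction}

If $T$ is a Calder\'on-Zygmund operator, Cotlar's inequality controls its truncated integrals by the Hardy-Littlewood maximal functions $\HL f$ and $\HL(Tf)$. Hence $T$ and its maximal truncation are bounded on the same spaces $L^p$, $1<p<\infty$. We study the corresponding question for kernels whose boundedness is due to oscillation.

Let $a\in\R$, $b\in\R\setminus\{0,1\}$, and let $\Omega\in C^\infty(S^{n-1})$ be not identically zero. We consider the kernel
$$K(y)=\Omega(y/|y|)\,|y|^{ab-n}e^{i|y|^b},\quad |y|^b>1,$$
extended by zero. When $b=-\beta<0$, $a=\alpha/\beta$ and $\Omega=1$, this is the strongly singular kernel $e^{i|y|^{-\beta}}|y|^{-n-\alpha}$ on the unit ball. It was studied by Hirschman \cite{Hi}, Wainger \cite{Wa} and Fefferman \cite{Fe}. Fefferman and Stein \cite{FS} reached the critical exponents by means of $H^1$ and $BMO$. When $b>0$ the kernel oscillates at infinity; for this case see Sj\"olin \cite{Sj} and Miyachi \cite{Mi}. These results can be summarized as follows, where $1/p+1/p'=1$.

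\begin{ThA}\label{Th:A}
Let $\Omega=1$ and $1<p<\infty$. Convolution with the distribution obtained from $K$ by smooth regularization is bounded on $L^p(\Rn)$ if, and only if, $a\le\min\{n/p,n/p'\}$.
\end{ThA}

Theorem~\ref{Th:A} does not say whether the convolution integral converges pointwise. That question leads to the operators
$$T_Nf(x)=\int_{1<|y|^b<N}K(y)f(x-y)\,dy,\qquad T_*f=\sup_{N>1}|T_Nf|.$$
If $a=0$, sharp and smooth truncations differ by at most $C\HL f$. For kernels of this size even weak type $(1,1)$ bounds for maximal truncations are available; see \cite{KL} for polynomial phases and \cite{NC} for inverse powers. If $a>0$, the $L^1$ norms of the dyadic pieces of $K$ grow exponentially, and this comparison fails. Jurkat and Sampson \cite{JS} studied almost everywhere convergence of convolution integrals on the line. To our knowledge, the range of boundedness of $T_*$ has remained undetermined in every dimension $n\ge2$. We find it here for all $n$; the case $n=1$ may overlap with \cite{JS}.

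Two classical maximal theorems enter at the boundary of the range. The first is Carleson's theorem (\cite{Ca}; see \cite{KT} for the version on the line).

\begin{ThA}\label{Th:B}
For $F\in L^1(\R)\cap L^2(\R)$, the function $x\mapsto\sup_H|\int_He^{ix\xi}F(\xi)\,d\xi|$, where $H$ runs over all intervals, has $L^2$ norm at most $C\|F\|_2$.
\end{ThA}

Its appearance is to be expected. If $n=1$, $b=2$, $a=1/2$ and $\Omega=1$, then $e^{-ix^2}T_Nf(x)$ is a partial Fourier integral of $e^{iz^2}f(z)$. The second theorem concerns the spherical maximal function $\mathcal SF(x)=\sup_{s>0}\int_{S^{n-1}}F(x-s\omega)\,d\sigma(\omega)$, which we only apply to lower semicontinuous $F\geq0$. It is due to Stein \cite{St2} and, at the endpoint, to Bourgain \cite{Bo}.

\begin{ThA}\label{Th:C}
Let $n\ge3$. Then $\|\mathcal SF\|_p\le C\|F\|_p$ if $p>n/(n-1)$, and $\|\mathcal SF\|_{L^{p,\infty}}\le C\|F\|_{L^{p,1}}$ if $p=n/(n-1)$.
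\end{ThA}

We can now state the main result.

\begin{Th}\label{Th:1}
Let $n\ge1$ and $1<p<\infty$. These three conditions are equivalent.
\begin{itemize}
\item[$(i)$] $T_*$ is bounded on $L^p(\Rn)$.
\item[$(ii)$] $T_*$ is bounded from $L^p(\Rn)$ into $L^{p,\infty}(\Rn)$.
\item[$(iii)$] $a\le\min\{1,n/p,n/p'\}$ and $(a,p')\neq(1,n)$.
\end{itemize}
\end{Th}

Thus, for $a<1$, the operator $T_*$ is bounded in the whole closed range of Theorem~\ref{Th:A}. For $1<a\le n/2$, and for $a=1$ in the plane, the convolution is bounded on $L^2$ while $T_*$ is bounded on no $L^p$, $1<p<\infty$. At the excluded point we have the following substitute.

\begin{Th}\label{Th:2}
Let $n\ge3$, $a=1$, $p=n/(n-1)$ and $1\le r\le\infty$. Then $T_*$ is bounded from $L^{p,r}(\Rn)$ into $L^{p,\infty}(\Rn)$ if, and only if, $r=1$.
\end{Th}

When $b>0$, $T_Nf$ converges pointwise for compactly supported $f$. Hence $(iii)$ implies convergence, almost everywhere and in norm, for every $f\in L^p$. For strongly singular kernels the convergence problem has a complete answer.

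\begin{Th}\label{Th:3}
Let $b<0$, $1<p\le\infty$ and $\int_{S^{n-1}}\Omega\,d\sigma\neq0$. The limit $\lim_{N\to\infty}T_Nf$ exists almost everywhere for every $f\in L^p(\Rn)$ if, and only if,
$$a<1\quad\text{and}\quad a\le\min\{n/2,n/p'\}.$$
\end{Th}

The main difficulty is the critical case $a=n/p'$, $p<2$. We dominate each dyadic piece of $T_*$ by square functions over thin shells, as in the Rademacher-Menshov theorem (\cite[Chapter XIII]{Zy}). By itself this loses a logarithm of the frequency. In Proposition~\ref{Prop:log} we replace the frequency by the number of bumps that make up the function, although the order in which the truncation meets these bumps depends on $x$. The new loss is harmless for $p<2$, as in the Menshov-Paley theorem. Our use of widely separated clusters is related to Tao's $\eps$-removal argument \cite{Ta}. The summation of the scales in Lemma~\ref{Lem:scales} is in the spirit of Pramanik, Rogers and Seeger \cite{PRS}.

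We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\psi_\mu(x)=\mu^n\psi(\mu x)$. Surface measure is denoted by $\sigma$ (counting measure if $n=1$). The values of the positive constants $c$ and $C$ may change from line to line.

\section{Proof of Theorem~\ref{Th:1}}

Clearly $(i)$ implies $(ii)$. We prove $(iii)\Rightarrow(i)$ in Sections~\ref{sub:1}--\ref{sub:5} and $(ii)\Rightarrow(iii)$ in Section~\ref{sub:6}. Put $\kappa=\min\{n/p,n/p'\}$.

\subsection{}\label{sub:1}
We begin with square function estimates at unit scale. An \emph{amplitude} is a function $A\in C_c^\infty(\{1/2<|y|<2\})$. Given $\lambda\ge1$, let $k(y)=e^{i\lambda|y|^b}A(y)$. For $s>0$ and an interval $I\subset\R$ we define
\begin{gather*}
S_sg(x)=\int_{|y|=s}A(y)g(x-y)\,d\sigma(y),\\
U_Ig(x)=\int_{|y|\in I}k(y)g(x-y)\,dy=\int_{I\cap[1/2,2]}e^{i\lambda s^b}S_sg(x)\,ds.
\end{gather*}
We set $U=U_\R$, $U_*g=\sup_I|U_Ig|$ and $S_*g=\sup_s|S_sg|$. The Fourier multiplier of $U_I$ is $u_I$. When necessary, the amplitude is shown as a superscript.

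We call $\psi$ \emph{admissible} if it is a finite sum of derivatives of order $n$ of functions in $C_c^\infty(B(0,1/4))$. Then $\widehat\psi(\xi)=O(|\xi|^n)$, and the derivatives of $\psi$ are admissible. In Sections~\ref{sub:1}--\ref{sub:4}, $\psi$ is admissible and $\mu\ge1$ is a power of two. Constants may depend on $A$ and $\psi$, but not on $\lambda$ or $\mu$.

Let $\mathcal D_d$ be the family of dyadic intervals of length $2^{-d}$.

\begin{Lem}\label{Lem:shell}
For every $d\ge0$ and $\xi\in\Rn$,
$$\sum_{I\in\mathcal D_d}|u_I(\xi)\widehat\psi(\xi/\mu)|^2\le C\mu^{-n}\min\{1,2^{-d}\mu\}(1+|\xi|/\mu)^{-n-1}.$$
Moreover, $\|S_*(\psi_\mu*h)\|_2\le C\mu^{1-n/2}\|h\|_2$ for $h\in L^2$.
\end{Lem}

\begin{proof}
Put $\delta=2^{-d}$ and $\tau=|\xi|$. For the first assertion it suffices to prove
\begin{equation}\label{shell}
\sum_{I\in\mathcal D_d}|u_I(\xi)|^2\le C\tau^{1-n}\min\{\delta,1/\tau\},
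\end{equation}
because $|\zeta|^{-n}(1+|\zeta|)|\widehat\psi(\zeta)|^2$ is bounded and rapidly decreasing. For $\tau\le1$, \eqref{shell} follows from $|u_I|\le C\delta$, as only $O(1/\delta)$ intervals contribute.

Let $\tau\ge1$. By stationary phase (\cite[Chapter VIII]{St3}), for $1/2\le s\le2$ the multiplier of $S_s$ has the form
\begin{equation}\label{stat}
\sum_\pm e^{\pm is\tau}c_\pm(s,\xi),\qquad |c_\pm|+|\partial_sc_\pm|\le C\tau^{(1-n)/2}.
\end{equation}
Fix a sign and put $\Phi(s)=\lambda s^b\pm s\tau$. The function $\Phi'$ is monotone, and there is $s_0\in[1/2,2]$ such that $|\Phi'(s)|\ge c\tau|s-s_0|$ on $[1/2,2]$. Indeed, if $\lambda/\tau$ is small, then $|\Phi'|\ge\tau/2$. Otherwise $|\Phi''|\ge c\tau$, and we let $s_0$ minimize $|\Phi'|$. Van der Corput's lemma gives
$$\Big|\int_{I\cap[1/2,2]}e^{i\Phi}c_\pm\,ds\Big|\le C\tau^{(1-n)/2}\min\Big\{\delta,\ \tau^{-1/2},\ \frac1{\tau\operatorname{dist}(I,s_0)}\Big\}.$$
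The sum over $I$ of the squares of these minima is at most $C\delta$. It is also at most
$$\frac C\tau+C\sum_{m\ge1}\min\Big\{\delta,\frac1{\tau\delta m}\Big\}^2\le\frac C\tau .$$
This proves \eqref{shell}.

By \eqref{stat}, and trivial bounds for $\tau\le1$, the $L^2$ norms of $S_s(\psi_\mu*h)$ and of its derivative in $s$ are at most $C\mu^{(1-n)/2}\|h\|_2$ and $C\mu^{(3-n)/2}\|h\|_2$, respectively. The second assertion follows from
\begin{equation}\label{sob}
\sup_{[1/2,2]}|F|^2\le2\int_{1/2}^2|F||F'|\,ds,\quad\text{when }F(1/2)=0.
\end{equation}
\end{proof}

We will use the following elementary fact. Up to a null set, an interval of length at most $3\cdot2^{-d_0}$ is a disjoint union of dyadic intervals of length at most $2^{-d_0}$, with at most three of each length.

\subsection{}\label{sub:2}
For a finitely supported sequence $e=(e_y)_{y\in\mu^{-1}\Z^n}$ we put
$$g_e(x)=\sum_ye_y\psi_\mu(x-y).$$
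The key estimate of the paper is the following.

\begin{Prop}\label{Prop:log}
If $e$ has at most $M$ nonzero terms, where $M\ge2$, then
$$\|U_*g_e\|_2\le C\log M\,\|e\|_{\ell^2}.$$
Consequently, $\|U_*g_e\|_2\le C_q\|e\|_{\ell^q}$ for $1\le q<2$.
\end{Prop}

Its proof needs almost orthogonality on polyhedral sets.

\begin{Lem}\label{Lem:cells}
Let $w=k*\psi_\mu$. Let $E$ be a union of connected components of the complement of $H$ hyperplanes. If $|y-y'|\ge1/\mu$, then
$$\Big|\int_Ew(x-y)\overline{w(x-y')}\,dx\Big|\le C\frac{H+1}{\mu|y-y'|}.$$
\end{Lem}

\begin{proof}
Put $\phi(x)=|x|^b$. Take amplitudes $A_1,A_2$ and points $z\ne z'$, and let
$$B(x)=A_1(x-z)\overline{A_2(x-z')},\qquad\Phi(x)=\phi(x-z)-\phi(x-z').$$
Since $b\neq0,1$, the map $\nabla\phi$ is a diffeomorphism of $\Rn\setminus\{0\}$. It is therefore bi-Lipschitz on $\{1/2\le|x|\le2\}$. On the support of $B$ we get $|\nabla\Phi|\ge c|z-z'|$ and $|\nabla^2\Phi|\le C|z-z'|$. The field $v=B\nabla\Phi/(i\lambda|\nabla\Phi|^2)$ satisfies
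$$Be^{i\lambda\Phi}=\dv(ve^{i\lambda\Phi})-e^{i\lambda\Phi}\dv v,\qquad|v|+|\dv v|\le\frac C{\lambda|z-z'|}.$$
We apply the divergence theorem on each component. Inside a ball of radius two their boundaries have total area at most $CH$. Hence
\begin{equation}\label{cells}
\Big|\int_EBe^{i\lambda\Phi}dx\Big|\le C\|A_1\|_{C^1}\|A_2\|_{C^1}\frac{H+1}{\lambda|z-z'|}.
\end{equation}

If $\mu\le\lambda$, we write $w=\int\psi_\mu(t)k(\cdot-t)\,dt$ and apply \eqref{cells} with $z=y+t$ and $z'=y'+t'$. Here $|z-z'|\ge|y-y'|/2$, so the lemma follows.

If $\mu>\lambda$, we write $\psi=\sum_m\partial_m\psi^m$ with $\psi^m\in C_c^\infty(B(0,1/4))$. Then
$$w=\frac\lambda\mu\sum_{m=1}^n(\lambda^{-1}\partial_mk)*\psi^m_\mu .$$
Each $\lambda^{-1}\partial_mk$ is $e^{i\lambda\phi}$ times an amplitude with bounded $C^1$ norm. The same argument applies, with the additional factor $(\lambda/\mu)^2\le\lambda/\mu$.
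\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:log}]
We have $\widehat{g_e}(\xi)=\widehat\psi(\xi/\mu)\sum e_ye^{-iy\cdot\xi}$. The sum is $2\pi\mu$-periodic in each variable, with mean square $\|e\|_{\ell^2}^2$. Plancherel's theorem and Lemma~\ref{Lem:shell} give
\begin{equation}\label{bessel}
\sum_{I\in\mathcal D_d}\|U_Ig_e\|_2^2\le C\min\{1,2^{-d}\mu\}\|e\|_{\ell^2}^2 .
\end{equation}
In particular, $\|Ug_e\|_2\le C\|e\|_{\ell^2}$. Let $Y$ be the support of $e$. For $G\subset Y$ we abbreviate $g_G=g_{e\chi_G}$.

\smallskip
\emph{Step 1: sets of small diameter.} Suppose that $G\subset Y$ has diameter at most $L/\mu$, where $L\ge2$. Let $d_0\ge0$ be the least integer with $2^{-d_0}\le L/\mu$. For each $x$, the function $s\mapsto S_sg_G(x)$ is supported in an interval of length at most $\frac32\min\{1,L/\mu\}\le3\cdot2^{-d_0}$. Therefore
$$U_*g_G\le3\sum_{d\ge d_0}\Big(\sum_{I\in\mathcal D_d}|U_Ig_G|^2\Big)^{1/2},$$
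and \eqref{bessel} yields
\begin{equation}\label{small}
\|U_*g_G\|_2\le C\log L\,\|e\chi_G\|_{\ell^2}.
\end{equation}

\emph{Step 2: truncations that do not cut clusters.} Join two points of $Y$ when their distance is at most $M^3/\mu$. We call the connected components $G$ of this graph \emph{clusters}. They have diameter at most $M^4/\mu$. Choose a point $y_G$ in each cluster and define
$$Ve(x)=\sup_I\Big|\sum_{G:\,|x-y_G|\in I}Ug_G(x)\Big|.$$
We claim that
\begin{equation}\label{rounded}
\|Ve\|_2\le C\log M\,\|e\|_{\ell^2}.
\end{equation}

There are fewer than $M^2$ hyperplanes bisecting pairs of points $y_G$. For $x$ outside them, number the clusters $0,1,2,\dots$ by increasing value of $|x-y_G|$. This numbering is constant on each component of the complement of the hyperplanes. For $1\le2^d\le M$, group the clusters into blocks with numbers in $[m2^d,(m+1)2^d)$, $m\geq0$, and put
$$W_d(x)^2=\sum_{\text{blocks}}\Big|\sum_{G\text{ in the block}}Ug_G(x)\Big|^2.$$
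The clusters with $|x-y_G|\in I$ have consecutive numbers, so $Ve\le2\sum_dW_d$.

Let $E(G,G')$ be the set of points $x$ at which $G$ and $G'$ belong to the same block. Then
$$\|W_d\|_2^2=\sum_G\|Ug_G\|_2^2+\sum_{G\ne G'}\sum_{y\in G,\,y'\in G'}e_y\overline{e_{y'}}\int_{E(G,G')}w(x-y)\overline{w(x-y')}\,dx.$$
The first sum is at most $C\|e\|_{\ell^2}^2$. In the second, $|y-y'|>M^3/\mu$, so each integral is $O(1/M)$ by Lemma~\ref{Lem:cells}. Since $\|e\|_{\ell^1}^2\le M\|e\|_{\ell^2}^2$, we obtain \eqref{rounded}. The estimate also holds, with the same clusters, when some of the coefficients are replaced by zero.

\smallskip
\emph{Step 3: clusters that are cut.} Now join two points of $Y$ when their distance is at most $M^7/\mu$, and denote the components by $D$. Each $D$ is a union of clusters and has diameter at most $M^8/\mu$. Put
$$R_{I,D}(x)=\sum_{G\subset D}\Big(U_Ig_G(x)-\chi_I(|x-y_G|)\,Ug_G(x)\Big).$$
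Then $|R_{I,D}|\le U_*g_D+V(e\chi_D)$.

The function $g_G$ is supported in $B(y_G,2M^4/\mu)$. Its term in $R_{I,D}(x)$ therefore vanishes unless $|x-y_G|$ is within $2M^4/\mu$ of an endpoint of $I$. It also vanishes if $\operatorname{dist}(x,G)>3$. Thus, if $R_{I,D}(x)\ne0$, there is $y\in D$ such that $|x-y|\le3$ and $|x-y|$ is within $3M^4/\mu$ of an endpoint of $I$.

Let $Z$ be the set of $x$ for which there are $y,y'$, in different components $D$, with
$$|x-y|\le3,\qquad|x-y'|\le3,\qquad\big||x-y|-|x-y'|\big|\le6M^4/\mu.$$
These conditions imply $\big||x-y|^2-|x-y'|^2\big|\le36M^4/\mu$. Since $|y-y'|>M^7/\mu$, they confine $x$ to the intersection of $\overline{B(y,3)}$ with a slab of width $36M^{-3}$. Hence $|Z|\le C/M$. The trivial bound $U_*g_e\le C\|e\|_{\ell^1}$ gives $\|U_*g_e\|_{L^2(Z)}\le C\|e\|_{\ell^2}$.

If $x\notin Z$, then for each $I$ at most two of the numbers $R_{I,D}(x)$ are nonzero, one for each endpoint. It follows that, outside $Z$,
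$$U_*g_e\le Ve+2\Big(\sum_D\big(U_*g_D+V(e\chi_D)\big)^2\Big)^{1/2}.$$
Now \eqref{small} with $L=M^8$ and \eqref{rounded} prove the first assertion.

For the second, arrange the coefficients by decreasing modulus. Those in positions $[2^d,2^{d+1})$ have $\ell^2$ norm at most $2^{d(1/2-1/q)}\|e\|_{\ell^q}$. We apply the first assertion to each group and use $\sum_d(d+1)2^{d(1/2-1/q)}<\infty$.
\end{proof}

\subsection{}\label{sub:3}
On the line, condition $(iii)$ includes the critical case $p=2$, $a=1/2$. We treat it by two applications of Theorem~\ref{Th:B}.

\begin{Lem}\label{Lem:line}
If $n=1$, then $\|U_*g\|_2\le C\lambda^{-1/2}\|g\|_2$ for every Schwartz function $g$.
\end{Lem}

\begin{proof}
By splitting $A$ and reflecting, we may assume that $A$ is supported in $(1/2,2)$. It suffices to consider intervals $I=(0,r)$. Put $\delta=\lambda^{-1/2}$ and $\omega(s)=\lambda bs^{b-1}$. Consider the points $r_m=1/2+m\delta$ lying in $[1/2,2)$, and let $\xi_m=\omega(r_m)$. The function $\omega$ is monotone, and $|\xi_m-\xi_{m'}|\ge c_0|m-m'|/\delta$ for some $c_0>0$.

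We first take $r=r_m$. Let $H_m$ be the closed half-line with endpoint $\xi_m$ that contains $\omega(s)$ for $s<r_m$. The phase of $u_I(\xi)$ has derivative $\omega(s)-\xi$. Its modulus is at least $|\xi-\xi_m|$ for $s<r_m$ if $\xi\notin H_m$, and for $s>r_m$ if $\xi\in H_m$. By van der Corput's lemma,
$$|u_\R(\xi)|\le C\delta,\qquad|u_{(0,r_m)}(\xi)-\chi_{H_m}(\xi)u_\R(\xi)|\le C\min\{\delta,|\xi-\xi_m|^{-1}\}.$$
The squares of these differences have sum at most $C\delta^2$. We apply Plancherel's theorem to the differences and Theorem~\ref{Th:B} to $u_\R\widehat g$. This gives
$$\big\|\sup_m|U_{(0,r_m)}g|\big\|_2\le C\delta\|g\|_2.$$

It remains to estimate $F_m=\sup_{0<v\le\delta}|U_{(r_m,r_m+v)}g|$. Define
$$\mathcal C(x,\xi)=\sup_{0<v\le\delta}\Big|\int_0^ve^{i\xi t}g(x-t)\,dt\Big|.$$
If $|\xi-\xi_m|<c_0/(2\delta)$, the function $t\mapsto e^{i\lambda(r_m+t)^b-i\xi t}A(r_m+t)$ is bounded and has variation $O(1)$ on $[0,\delta]$. Integration by parts gives $F_m(x)\le C\mathcal C(x-r_m,\xi)$. We square, integrate in $x$, and average over these disjoint intervals of $\xi$. By Theorem~\ref{Th:B},
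$$\sum_m\|F_m\|_2^2\le C\delta\iint\mathcal C(x,\xi)^2\,d\xi\,dx\le C\delta\int_\R\int_0^\delta|g(x-t)|^2\,dt\,dx=C\delta^2\|g\|_2^2.\qedhere$$
\end{proof}

\subsection{}\label{sub:4}
We now collect the estimates for one scale. Let $\rho$ be a power of two. For $p\ge2$ we put $[h]_{\rho,\mu}=\|h\|_p$. For $p<2$ we fix $q\in(p,2)$ and put
$$[h]_{\rho,\mu}^p=(\rho/\mu)^n\sum_R\Big(\sum_{Q\subset R}\sup_Q|h|^q\Big)^{p/q},$$
where $R$ and $Q$ run over the dyadic cubes of side $\rho$ and $\rho/\mu$, respectively. In both cases $[h]_{\rho,\mu}=\rho^{n/p}[h(\rho\,\cdot)]_{1,\mu}$.

We also need to isolate the boundary term of a truncation. Consider the amplitudes
$$A_0=\frac A{ib|y|^{b-1}},\qquad A_m=A_0\frac{y_m}{|y|}\quad(1\le m\le n),\qquad B=\sum_{m=1}^n\partial_mA_m.$$
Then $\partial_sS^{A_0}_sg=S_s^Bg-\sum_{m=1}^nS_s^{A_m}\partial_mg$. Integrating by parts in $s$ we get
\begin{equation}\label{parts}
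\big|\lambda U_{(0,r)}g-e^{i\lambda r^b}S_r^{A_0}g\big|\le\mathcal Eg,\qquad\text{where}\quad\mathcal Eg=U_*^Bg+\sum_{m=1}^nU_*^{A_m}\partial_mg.
\end{equation}
In particular,
\begin{equation}\label{parts2}
U_*g\le2\lambda^{-1}(S_*^{A_0}g+\mathcal Eg).
\end{equation}

\begin{Prop}\label{Prop:one}
Let $1<p<\infty$, and assume that $p\ne2$ or $n=1$. Let $h$ be a Schwartz function with $\widehat h$ supported in $\{\mu/2\le|\xi|\le2\mu\}$, and let $g=\psi_\mu*h$. Then
$$\|U_*g\|_p+\mu^{-1}\|\mathcal Eg\|_p\le C\min\{1,\mu/\lambda\}\,\mu^{-\kappa}[h]_{1,\mu}.$$
\end{Prop}

\begin{proof}
We first show that
\begin{equation}\label{uniform}
\|U_*g\|_p+\mu^{-1}\|S_*g\|_p\le C\mu^{-\kappa}[h]_{1,\mu}.
\end{equation}

Let $p>2$. The operator $h\mapsto\max_{I\in\mathcal D_d}|U_I(\psi_\mu*h)|$ has norm $O(\mu^{-n/2})$ on $L^2$, by Lemma~\ref{Lem:shell}, and norm $O(2^{-d})$ on $L^\infty$. Its norm on $L^p$ is then $O(2^{-d(1-2/p)}\mu^{-n/p})$. Summing over $d\geq0$ gives the bound for $U_*$. Interpolation between $L^2$ and $L^\infty$ also gives $\|S_*g\|_p\le C\mu^{(2-n)/p}\|h\|_p$, which suffices.

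Let $p=2$ and $n=1$. The bound for $S_*$ is in Lemma~\ref{Lem:shell}. If $\mu\le C_0\lambda$, the bound for $U_*$ follows from Lemma~\ref{Lem:line}. If $\mu>C_0\lambda$ and $C_0$ is large, then $|u_{(0,r)}|\le C/\mu$ and $|\partial_ru_{(0,r)}|\le C$ on the support of $\widehat h$, and we use \eqref{sob}.

Let $p<2$. For a dyadic unit cube $R$,
$$\psi_\mu*(h\chi_R)=\int_{[0,1/\mu)^n}\sum_{y\in\mu^{-1}\Z^n\cap R}h(y+t)\,\psi_\mu(\cdot-y-t)\,dt.$$
Minkowski's inequality and Proposition~\ref{Prop:log} give
$$\|U_*(\psi_\mu*(h\chi_R))\|_2\le C\mu^{-n}\Big(\sum_{Q\subset R}\sup_Q|h|^q\Big)^{1/q}.$$
By Lemma~\ref{Lem:shell} and $\ell^q\subset\ell^2$, the same bound holds for $\mu^{-1}S_*(\psi_\mu*(h\chi_R))$. Both functions are supported in $7R$, so their $L^p$ norms obey this bound as well. The cubes $7R$ have bounded overlap. Summing over $R$ proves \eqref{uniform}.

Estimate \eqref{uniform} holds for every amplitude and every admissible $\psi$. Also $\partial_mg=\mu(\partial_m\psi)_\mu*h$. Inserting \eqref{uniform} in \eqref{parts2}, we therefore gain the factor $\mu/\lambda$ for $U_*g$. This improved bound, applied to each term of $\mathcal Eg$, completes the proof.
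\end{proof}

\subsection{}\label{sub:5}
We turn to the sum over the scales. Choose $\theta\in C_c^\infty(1/2,2)$ with $\sum_{j\in\Z}\theta(2^{-j}s)=1$ for $s>0$. For $j\ge0$ put
$$\rho_j=2^{j\sgn b},\qquad\lambda_j=2^{|b|j},\qquad K_j(y)=K(y)\theta(|y|/\rho_j).$$
For $j\ge1$ we have
\begin{equation}\label{scale}
M_jf(x):=\sup_I\Big|\int_{|y|\in I}K_j(y)f(x-y)\,dy\Big|=\lambda_j^a\,U_*\big(f(\rho_j\cdot)\big)(x/\rho_j),
\end{equation}
where $U_*$ is formed with $\lambda=\lambda_j$ and $A(y)=\Omega(y/|y|)|y|^{ab-n}\theta(|y|)$. Each truncation cuts at most two of the kernels $K_j$. Hence
\begin{equation}\label{split}
T_*f\le C\HL f+2\sup_{j\ge1}M_jf+\sup_J\Big|\sum_{j=1}^JK_j*f\Big|.
\end{equation}

For $\nu\in2^\Z$, let $P_\nu$ be the operator with multiplier $\theta(|\xi|/\nu)$, and let $\Lambda_\nu=\mathrm{Id}-\sum_{\nu'>\nu}P_{\nu'}$. Take $\psi=\Delta^n\varphi$, where $\varphi\geq0$ is smooth, has integral one, and is supported in a small ball centered at the origin. Then $\psi$ is admissible and $\widehat\psi\neq0$ on $\{1/2\le|\xi|\le2\}$. We can write
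$$P_\nu f=\psi_\nu*\eta_\nu*f,\qquad\widehat\eta(\xi)=\theta(|\xi|)/\widehat\psi(\xi).$$
For $l\in\Z$ we define
$$\mu_{j,l}=2^{\lfloor|b|j\rfloor+l},\qquad\nu_{j,l}=\mu_{j,l}/\rho_j,\qquad\mathcal J_l=\{j\ge1:\mu_{j,l}\ge2\}.$$
Then $\mu_{j,l}/\lambda_j$ is comparable to $2^l$, and
\begin{equation}\label{freq}
\big|\log_2\nu_{j,l}-(b-1)(\sgn b)j-l\big|\le1.
\end{equation}
Since $b\ne0,1$, the sequences $(\mu_{j,l})_j$ and $(\nu_{j,l})_j$ take each value a bounded number of times. Finally, put $E_{j,l}(f)=[\eta_{\nu_{j,l}}*f]_{\rho_j,\mu_{j,l}}$.

\begin{Lem}\label{Lem:scales}
For $1<p<\infty$ we have $\sum_{j\in\mathcal J_l}E_{j,l}(f)^p\le C\|f\|_p^p$, with $C$ independent of $l$.
\end{Lem}

\begin{proof}
For $p\ge2$ this follows from $\sum_\nu\|\eta_\nu*f\|_p^p\le C\|f\|_p^p$, which is obtained by interpolation between $p=2$ and $p=\infty$.

Let $p<2$, put $\vartheta=p/q<1$, and omit $l$ from the notation. If $Q$ has side $1/\nu$, then $\sup_Q|\eta_\nu*f|\le C\inf_Q\HL f$. For a dyadic cube $R$ of side $\rho_j$, let $N_{j,R}(t)$ be the number of dyadic cubes $Q\subset R$ of side $1/\nu_j$ with $\inf_Q\HL f>t$. Sorting the cubes by the size of this infimum, and using the subadditivity of $s\mapsto s^\vartheta$, we get
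$$\sum_jE_j(f)^p\le C\sum_{t\in2^\Z}t^p\sum_j\nu_j^{-n}\sum_RN_{j,R}(t)^\vartheta.$$

Fix $t$. Let $W$ run over the maximal dyadic cubes contained in $\{\HL f>t\}$, and let $\ell(W)$ be the side of $W$. Each cube counted by $N_{j,R}(t)$ lies in some $W$ with $\nu_j\ell(W)\ge1$. Thus
\begin{align*}
\sum_j\nu_j^{-n}\sum_RN_{j,R}(t)^\vartheta
&\le\sum_W\sum_{j:\,\nu_j\ell(W)\ge1}\nu_j^{-n}\sum_R\big(\nu_j^n|R\cap W|\big)^\vartheta\\
&=\sum_W|W|\sum_{j:\,\nu_j\ell(W)\ge1}\min\{\nu_j\ell(W),\mu_j\}^{-n(1-\vartheta)}.
\end{align*}
The last sum over $j$ is dominated by two geometric series. The whole expression is therefore at most $C|\{\HL f>t\}|$. We sum in $t$ and use the $L^p$ boundedness of $\HL$.
\end{proof}

\begin{Prop}\label{Prop:sum}
Let $1<p<\infty$ and $0<a\le\min\{1,\kappa\}$, and assume that $p\ne2$ or $n=1$. For every Schwartz function $f$ there is a function $F$, with $\|F\|_p\le C\|f\|_p$, such that
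$$T_*f\le F\quad\text{if }a<1,\qquad T_*f\le F+C\mathcal S(\HL f)\quad\text{if }a=1.$$
\end{Prop}

\begin{proof}
We estimate the last two terms of \eqref{split}. For each $j\ge1$,
$$f=\Lambda_{1/\rho_j}f+\sum_{l:\,j\in\mathcal J_l}P_{\nu_{j,l}}f.$$
The function $g=(\Lambda_{1/\rho_j}f)(\rho_j\cdot)$ satisfies $|g|+|\nabla g|\le C\HL f(x)$ on $B(x/\rho_j,2)$. Hence
\begin{equation}\label{low}
(S_*^{A_0}g+\mathcal Eg)(x/\rho_j)\le C\HL f(x).
\end{equation}
Since $a\le1$, \eqref{parts2} gives $M_j\Lambda_{1/\rho_j}f\le C\HL f$.

By \eqref{scale}, Proposition~\ref{Prop:one} and the inequality $a\le\kappa$,
$$\|M_jP_{\nu_{j,l}}f\|_p\le C(\lambda_j/\mu_{j,l})^a\min\{1,\mu_{j,l}/\lambda_j\}E_{j,l}(f).$$
Lemma~\ref{Lem:scales} then yields
\begin{equation}\label{diag}
\Big(\sum_{j\in\mathcal J_l}\|M_jP_{\nu_{j,l}}f\|_p^p\Big)^{1/p}\le C\min\{2^{-al},2^{(1-a)l}\}\|f\|_p.
\end{equation}
If $a<1$ this is summable over $l\in\Z$, and so $\|\sup_jM_jf\|_p\le C\|f\|_p$.

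If $a=1$, we use \eqref{diag} only for $l>0$. The remaining part of $f$ is $\Lambda_{\nu_{j,0}}f$, to which we apply \eqref{parts2} after rescaling. The factors $\lambda_j^a$ and $\lambda_j^{-1}$ cancel. The term with $S_*^{A_0}$ is at most $C\mathcal S(\HL f)$, because $|\Lambda_\nu f|\le C\HL f$. In the term with $\mathcal E$ we split
$$\Lambda_{\nu_{j,0}}f=\Lambda_{1/\rho_j}f+\sum_{l\le0:\,j\in\mathcal J_l}P_{\nu_{j,l}}f.$$
The first summand is covered by \eqref{low}. By Proposition~\ref{Prop:one} and $\kappa\ge1$, the summand of index $l$ contributes a function with $L^p$ norm at most $C2^lE_{j,l}(f)$. We bound the supremum in $j$ by the $\ell^p$ sum, apply Lemma~\ref{Lem:scales}, and sum over $l\le0$.

We come to the last term of \eqref{split}. Outside a region $c\lambda\le|\xi|\le C\lambda$, the gradient in $y$ of $\lambda|y|^b-y\cdot\xi$ has size comparable to $\lambda+|\xi|$ on the support of $A$. There $u_\R$ and all its derivatives decay faster than any power of $\lambda+|\xi|$. For a large fixed $l_0$ we deduce that
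$$\Big|K_j*f-\sum_{|l|\le l_0}K_j*P_{\nu_{j,l}}f\Big|\le C\lambda_j^{-1}\HL f,$$
and these errors are summable in $j$.

Fix $|l|\le l_0$. The finitely many $j\notin\mathcal J_l$ contribute at most $C\HL f$. By \eqref{freq}, we can split $\mathcal J_l$ into finitely many residue classes so that, along each class, $\nu_{j,l}$ is monotone and consecutive values differ by a factor of at least $8$. Let
$$Lf=\sum_jK_j*P_{\nu_{j,l}}f,$$
where $j$ runs over a finite initial segment of one class. Every initial partial sum of this expression has the form $\Lambda_\nu Lf$ or $Lf-\Lambda_\nu Lf$. It is therefore bounded by $C\HL(Lf)$, and it suffices to bound $L$ on $L^p$ independently of the segment.

For $p\le2$, functions $g_j$ with spectra in these annuli satisfy $\|\sum g_j\|_p^p\le C\sum\|g_j\|_p^p$, by interpolation between $p=1$ and $p=2$. So the bound for $L$ follows from \eqref{diag}. For $p>2$ it follows by duality, since $L$ is a convolution operator and the hypotheses do not change when $p$ is replaced by $p'$.
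\end{proof}

We can now prove $(iii)\Rightarrow(i)$. By density and Fatou's lemma it is enough to consider Schwartz functions. Let us display the parameter $a$ as a superscript. If $a<a'$, then $T_N^af=\int_1^Nt^{a-a'}\,d(T_t^{a'}f)$, and integration by parts gives $T^a_*f\le T_*^{a'}f$. So we may assume $a>0$.

Suppose that $p\ne2$ or $n=1$. If $a<1$, Proposition~\ref{Prop:sum} gives $(i)$. If $a=1$, condition $(iii)$ means that $n/(n-1)<p\le n$. Then $n\ge3$, and we also apply Theorem~\ref{Th:C}.

Finally, let $p=2$ and $n\ge2$. Condition $(iii)$ says that $a\le1$ and $a<n/2$. It therefore holds for all exponents near $2$, and $(i)$ follows by interpolation.

\subsection{}\label{sub:6}
We prove $(ii)\Rightarrow(iii)$. Integration by parts in $|y|$ removes the factor $\theta(|y|/\rho_j)$ from $M_j$ and shows that
\begin{equation}\label{dom}
|K_j*f|\le M_jf\le CT_*f,\quad j\ge1.
\end{equation}
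By \eqref{scale}, it follows that $\lambda^a\|U_*g\|_{L^{p,\infty}}\le C\|g\|_p$ for all $\lambda=\lambda_j$. Note that $|\nabla k|\le C\lambda$, and fix a small $\eps>0$.

First take $g=\chi_{B(0,\eps/\lambda)}$. Then
\begin{equation}\label{test}
|Ug|\ge c\lambda^{-n}\quad\text{on a fixed ball where }|A|\ge c.
\end{equation}
Hence $\lambda^{a-n}\le C\lambda^{-n/p}$, and so $a\le n/p'$.

Next take $g(z)=\overline{k(-z)}$. Then $|Ug|\ge c$ on $B(0,\eps/\lambda)$, and so $a\le n/p$.

Now let $g\in C_c^\infty(\Rn)$ be fixed. Applying \eqref{parts2} to the amplitudes $B$ and $A_m$, we see that $\mathcal Eg\to0$ uniformly as $\lambda\to\infty$. By \eqref{parts}, $S_*^{A_0}g\le\liminf_{\lambda\to\infty}\lambda U_*g$. Therefore
\begin{equation}\label{limit}
\|S_*^{A_0}g\|_{L^{p,\infty}}\le C\liminf_{j\to\infty}\lambda_j^{1-a}\|g\|_p.
\end{equation}
The left side is positive for $g(z)=\overline{A_0(-z)}$. Thus $a\le1$.

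It remains to exclude $a=1$, $p=n/(n-1)$, where $n\ge2$. We use Stein's example from \cite{St2}. Choose $x_0$ with $A_0(x_0)\ne0$, and $\eps<1/4$ such that $|A_0-A_0(x_0)|\le|A_0(x_0)|/2$ on $B(x_0,2\eps)$. The function
$$G(z)=\frac{\chi_{B(0,\eps)}(z)}{|z|^{n-1}\log(1/|z|)}$$
belongs to $L^{p,r}$ for every $r>1$, and in particular to $L^p$. Let $0\le g_m\in C_c^\infty$ increase to $G$ away from the origin. For $x\in B(x_0,\eps)$,
$$S_*^{A_0}g_m(x)\ge c\int_{|y|=|x|}g_m(x-y)\,d\sigma(y)\longrightarrow\infty,\quad\text{as }m\to\infty.$$
This contradicts \eqref{limit}, and Theorem~\ref{Th:1} is proved.

\section{Proof of Theorem~\ref{Th:2}}

Here $p<2$ and $a=\kappa=1$, so Proposition~\ref{Prop:sum} applies. The operator $\HL$ is bounded on $L^{p,1}$. By Theorem~\ref{Th:C}, for Schwartz functions $f$,
$$\|T_*f\|_{L^{p,\infty}}\le C\|f\|_p+C\|\HL f\|_{L^{p,1}}\le C\|f\|_{L^{p,1}}.$$
Density and Fatou's lemma extend this to all of $L^{p,1}$.

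Suppose that $T_*$ is bounded from $L^{p,r}$ into $L^{p,\infty}$ for some $r>1$. The norms of $L^{p,r}$ and $L^p$ scale in the same way. Hence the argument of Section~\ref{sub:6} gives \eqref{limit} with $\|g\|_{L^{p,r}}$ on the right. The functions $g_m$ used there are bounded in $L^{p,r}$, and we reach the same contradiction.

\section{Proof of Theorem~\ref{Th:3}}

\subsection{}
Assume that $a<1$ and $a\le\min\{n/2,n/p'\}$. Since $b<0$, the kernel is supported in the unit ball and the problem is local. We may therefore suppose that $f\in L^{p_0}$, where $p_0=\min\{p,2\}$. By Theorem~\ref{Th:1}, $T_*$ is bounded on $L^{p_0}$. It thus suffices to prove convergence for $f\in C_c^\infty$. In polar coordinates,
\begin{equation}\label{polar}
T_Nf(x)=\frac1{|b|}\int_1^Ne^{it}t^{a-1}F(t^{1/b})\,dt,\qquad F(s)=\int_{S^{n-1}}\Omega(\omega)f(x-s\omega)\,d\sigma(\omega).
\end{equation}
As $F\in C^1[0,1]$, the function $t^{a-1}F(t^{1/b})$ has bounded variation on $[1,\infty)$ and tends to zero. Hence the integral converges as $N\to\infty$.

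\subsection{}
Assume that the limit exists almost everywhere for every $f\in L^p$. Take $f\in C_c^\infty$ equal to one on $B(0,2)$. For $|x|<1$, the function $F$ in \eqref{polar} is a nonzero constant on $[0,1]$. So $\int_1^\infty e^{it}t^{a-1}dt$ converges, and $a<1$.

Let $\mathbb T=(\R/20\Z)^n$. By locality, $T_Nf$ converges almost everywhere for each $f\in L^p(\mathbb T)$. Since $T_Nf(x)$ is continuous in $N$, the function $T_*f$ is finite almost everywhere, and it equals the supremum over rational $N$.

Let $p\le2$. We use Stein's maximal principle \cite{St1}: if the maximal function of a sequence of bounded translation invariant operators on $L^p(\mathbb T)$ is finite almost everywhere for every $f$, then it is of weak type $(p,p)$. By \eqref{dom}, the convolutions with $K_j$ are uniformly of weak type $(p,p)$ on $\mathbb T$. The test function in \eqref{test}, rescaled by $\rho_j$, and its convolution with $K_j$ are both supported in $B(0,2)$. The test is therefore valid on $\mathbb T$, and it gives $a\le n/p'\le n/2$.

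Let $p>2$. By Banach's continuity principle (\cite[Chapter 1]{Ga}), $T_*$ maps the unit ball of $L^p(\mathbb T)$ to a set that is bounded in measure. It maps each character to a constant, so these constants are uniformly bounded. By \eqref{dom}, the Fourier coefficients of the kernels $K_j$ are uniformly bounded. Hence the convolutions with $K_j$ are uniformly bounded on $L^2(\mathbb T)$. The test \eqref{test} with exponent $2$ gives $a\le n/2\le n/p'$. This completes the proof.

\begin{thebibliography}{99}

\bibitem{Bo} {\sc J.~Bourgain}, {\em Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math., 301 (1985), pp.~499--502.

\bibitem{Ca} {\sc L.~Carleson}, {\em On convergence and growth of partial sums of Fourier series}, Acta Math., 116 (1966), pp.~135--157.

\bibitem{Fe} {\sc C.~Fefferman}, {\em Inequalities for strongly singular convolution operators}, Acta Math., 124 (1970), pp.~9--36.

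\bibitem{FS} {\sc C.~Fefferman and E.~M. Stein}, {\em $H^p$ spaces of several variables}, Acta Math., 129 (1972), pp.~137--193.

\bibitem{Ga} {\sc A.~M. Garsia}, {\em Topics in almost everywhere convergence}, Markham, Chicago, 1970.

\bibitem{Hi} {\sc I.~I. Hirschman}, {\em On multiplier transformations}, Duke Math. J., 26 (1959), pp.~221--242.

\bibitem{JS} {\sc W.~B. Jurkat and G.~Sampson}, {\em On the a.e. convergence of convolution integrals and related problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 8 (1981), pp.~353--364.

\bibitem{KT} {\sc C.~E. Kenig and P.~A. Tomas}, {\em Maximal operators defined by Fourier multipliers}, Studia Math., 68 (1980), pp.~79--83.

\bibitem{KL} {\sc B.~Krause and M.~T. Lacey}, {\em Sparse bounds for maximally truncated oscillatory singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 20 (2020), pp.~415--435.

\bibitem{Mi} {\sc A.~Miyachi}, {\em On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., 28 (1981), pp.~267--315.

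\bibitem{NC} {\em Noncommutative weak type $(1,1)$ estimates for rough oscillatory singular integrals with inverse-power phases and their maximal truncations}, preprint 2026 (arXiv:2612.34967).

\bibitem{PRS} {\sc M.~Pramanik, K.~M. Rogers, and A.~Seeger}, {\em A Calder\'on-Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math., 202 (2011), pp.~1--15.

\bibitem{Sj} {\sc P.~Sj\"olin}, {\em Convolution with oscillating kernels}, Indiana Univ. Math. J., 30 (1981), pp.~47--55.

\bibitem{St1} {\sc E.~M. Stein}, {\em On limits of sequences of operators}, Ann. of Math. (2), 74 (1961), pp.~140--170.

\bibitem{St2} {\sc E.~M. Stein}, {\em Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A., 73 (1976), pp.~2174--2175.

\bibitem{St3} {\sc E.~M. Stein}, {\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

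\bibitem{Ta} {\sc T.~Tao}, {\em The Bochner-Riesz conjecture implies the restriction conjecture}, Duke Math. J., 96 (1999), pp.~363--375.

\bibitem{Wa} {\sc S.~Wainger}, {\em Special trigonometric series in $k$-dimensions}, Mem. Amer. Math. Soc., 59 (1965).

\bibitem{Zy} {\sc A.~Zygmund}, {\em Trigonometric series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
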